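# A hierarchy of scaling laws near the triple collision in two-electron atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical scattering signal of a two-electron atom below the break-up energy contains nested chaotic intervals. We derive their widths rigorously, in three degrees of freedom and near the collinear configuration, for nuclear charges $1\le Z<9/4$. After rescaling, every generation converges to the same collinear family of orbits. The energy exponent of generation $n$ is $(2n+1)\mu+n/2$, where $\mu$ is Wannier's exponent, so $\mu$ is not universal. The chaotic interval in the centre peak closes with the power $8\mu+2$ of the distance from collinearity, in place of the proposed $4\mu+2$. The prefactors are log-periodic, and the laws hold away from finitely many phases per period.

---

The triple collision governs two-electron atoms on both sides of the three-particle break-up energy. Above it, the collision fixes the exponent $\mu$ of Wannier's threshold law [3]. Below it, the collision generates the chaos of the collinear $eZe$ configuration [5,6]. Choi, Lee and Tanner [1,2] extended this picture to the full phase space with angular momentum $L=0$. They computed the time delay of an electron of energy $E_1$ arriving at inter-electronic angle $\theta$, and found chaotic scattering intervals (CSIs). Each CSI has dips, each dip has five peaks, and each peak holds a new CSI. Using the linearised flow, they proposed in Ref. [1] that all CSIs have width $\sim E_1^{-\mu}$, and that the centre peak has width $\sim(\pi-\theta)^\nu E_1^{-\mu}$ with $\nu=4\mu+2$. Related stability estimates underlie the photo-ionisation law of Byun *et al.* [7]. We know of no proof of these statements about CSIs.

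Here we construct the nested CSIs to any finite depth and find their widths. Put $\varepsilon=\pi-\theta$ and $\eta=|E|/E_1$. The CSIs of generation $n$ that descend through centre peaks from the primary CSI, and from the centre peak of the primary dip, have widths

$$
\eta^{\mu}\,(\varepsilon\eta^{1/4})^{n\gamma}
\quad\text{and}\quad
\varepsilon^{\gamma}\eta^{\mu}\,(\varepsilon\eta^{1/4})^{n\gamma},
\qquad
\gamma=8\mu+2=2\sqrt{\frac{100Z-9}{4Z-1}},
\tag{1}
$$

up to log-periodic factors. This proves the law of Ref. [1] for the primary CSI near the collinear limit and corrects it for the later ones. Our comparisons refer to the arXiv version of Ref. [1]; we have not compared them with the scaling section of Ref. [2]. The phase space picture is that of Refs. [1,2]. Composing local and global maps around spiralling fixed points goes back to Shilnikov, and to Devaney and Moeckel for triple collisions [9]. The main new ingredient is a proof that the connection along the Wannier ridge is transversal for all but finitely many ridge orbits.

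For a fixed nucleus and $L=0$ the Hamiltonian is

$$
H=\frac{p_1^2+p_2^2}{2}+\frac{\ell^2}{2}\Big(\frac1{r_1^2}+\frac1{r_2^2}\Big)-\frac Z{r_1}-\frac Z{r_2}+\frac1{r_{12}}=E\le0,
\tag{2}
$$

with $\ell$ conjugate to $\theta$. We assume $1\le Z<9/4$, which includes H$^-$ and helium. Let $R=(r_1^2+r_2^2)^{1/2}$ and $\tan\alpha=r_2/r_1$. McGehee's variables [1,4] are $p_R=R^{1/2}\dot R$, $p_\alpha=R^{3/2}\dot\alpha$ and $p_\theta=R^{-1/2}\ell$, with time $d\tau=R^{-3/2}dt$. We measure size by $\varrho=\sqrt{-RE}$. Then $d\varrho/d\tau=p_R\varrho/2$, and

$$
\frac12\Big(p_R^2+p_\alpha^2+\frac{p_\theta^2}{\sin^2\alpha\cos^2\alpha}\Big)+V(\alpha,\theta)=-\varrho^2,
$$

where $V$ is $R$ times the potential energy. This gives a five-dimensional flow, which extends analytically to $\varrho\le0$. The subspace $\varrho=0$ carries the dynamics at $E=0$ modulo scaling.

Collisions of one electron with the nucleus are regularised as usual [2,6], using a symmetric time change near those collisions only. Flow maps are then smooth. They commute with three reflections: $(\theta,p_\theta)\to(2\pi-\theta,-p_\theta)$, $(\alpha,p_\alpha)\to(\pi/2-\alpha,-p_\alpha)$ and $\varrho\to-\varrho$. The fixed sets are the $eZe$ space, the Wannier ridge and the space $E=0$, respectively.

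These three spaces meet in two fixed points with $p_R=\mp P_0$, where $P_0^2=\sqrt2(4Z-1)$. They are the triple collision point (TCP) and the double escape point (DEP). From now on we absorb $P_0$ into $\tau$. The eigenvalues at the DEP are [1,3] $(-1\pm i\kappa)/4$, $\mu$, $-\mu-\frac12$ and $\frac12$, where

$$
\mu=\frac14\Big(\sqrt{\frac{100Z-9}{4Z-1}}-1\Big)>1,\qquad \kappa=\sqrt{\frac{9-4Z}{4Z-1}}>0 .
$$

Those at the TCP have the opposite signs.

Belitskii's theorem [8] states that a smooth flow is locally $C^1$-conjugate to its linear part at a hyperbolic fixed point if $\mathrm{Re}\,\lambda_i\ne \mathrm{Re}\,\lambda_j+\mathrm{Re}\,\lambda_k$ whenever $\mathrm{Re}\,\lambda_j<0<\mathrm{Re}\,\lambda_k$. At the DEP these sums are $\frac14$, $\mu-\frac14$, $-\mu$ and $-\frac12$. None equals the real part of an eigenvalue, so the theorem applies at both points. We take the conjugacy tangent to the identity and average it over the group generated by the reflections. The average is again a conjugacy, because the target flow is linear.

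We obtain $C^1$ charts $(z,x,y,\rho)\in\mathbb C\times\mathbb R^3$ in which the flow is exactly

$$
\begin{aligned}
\text{TCP:}\quad&\big(e^{(1+i\kappa)\tau/4}z,\ e^{(\mu+1/2)\tau}x,\ e^{-\mu\tau}y,\ e^{-\tau/2}\rho\big),\\
\text{DEP:}\quad&\big(e^{(-1+i\kappa)\tau/4}z,\ e^{\mu\tau}x,\ e^{-(\mu+1/2)\tau}y,\ e^{\tau/2}\rho\big).
\end{aligned}
\tag{3}
$$

The reflections change the signs of $z$, of $(x,y)$ and of $\rho$, and $\rho$ has the sign of $\varrho$. The two $z$ coordinates orient the $(\theta,p_\theta)$ plane in the same way, since the bending oscillation has the same sense at both points. We take the charts small and rescale them so that each contains the box where all coordinates have modulus at most 2. The bending amplitude

$$
\zeta=z\rho^{(1+i\kappa)/2}\ \ \text{(TCP)},\qquad \zeta=z\rho^{(1-i\kappa)/2}\ \ \text{(DEP)}
\tag{4}
$$

is conserved within each chart.

We first study the dynamics at $E=0$, beginning with the $eZe$ space. The following behaviour is known from numerical work [2,5]; we need a proof.

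**Lemma 1.** *Along each collinear zero-energy branch of the unstable manifolds of the TCP and the DEP, one electron escapes with $r_i^{1/2}\dot r_i\to+\infty$.*

*Proof.* Here $p_R^2+p_\alpha^2=2W(\alpha)$, where

$$
W=\Big(Z-\frac{\sin2\alpha}{2(1+\sin2\alpha)}\Big)\frac{\cos\alpha+\sin\alpha}{\cos\alpha\,\sin\alpha}.
$$

The momentum $p_R$ increases, and the regularised sets $|p_R|\le\text{const}$ are compact [4,5]. So an orbit either converges to one of the two fixed points or has $p_R\to\infty$.

In the second case $W\to\infty$, so that $r_2/r_1\to0$, say. Energy conservation gives $|r_2\dot r_2|\le2\sqrt{ZR}$. Since $R^{1/2}p_R=r_1\dot r_1+r_2\dot r_2$, we obtain $r_1^{1/2}\dot r_1\to\infty$. It remains to exclude a connection from the TCP to the DEP.

Put $w=p_R/P_0$, and let $\sigma$ be the total variation of $\alpha$ since the TCP. While $|w|<1$, $\alpha$ runs back and forth between $0$ and $\pi/2$, and

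$$
\frac{dw}{d\sigma}=\frac12\sqrt{N-w^2},\qquad N=\frac{W}{W(\pi/4)} .
$$

If $N_\infty$ denotes $N$ for $Z=\infty$, then $1\le N_\infty\le N\le 4/(3\sin2\alpha)$. A connection would first reach $w=1$ at $\sigma=j\pi/2$ for an integer $j\geq1$. The case $j=1$ is impossible, because

$$
w(\pi/2)+1\le\frac1{\sqrt3}\int_0^{\pi/2}\frac{d\alpha}{\sqrt{\sin2\alpha}}\le\frac{\pi}{\sqrt3}<2 .
$$

For $j\ge2$, compare with the non-interacting solution $r_1\propto|t|^{2/3}$, $r_2\propto|t-1|^{2/3}$. Its function $w_\infty$ solves the equation with $N_\infty$ and reaches 1 at $\sigma=\pi$. Near the TCP, $w+1\sim(\mu+\frac12)\sigma^2/4$, and $w_\infty$ has the same expansion with $\mu$ replaced by 1. Thus $w>w_\infty$ initially, and $N\ge N_\infty$ preserves this inequality. This excludes $j>2$. For $j=2$, the same expansion at the DEP would give $w<w_\infty$ just before $\sigma=\pi$, a contradiction. ∎

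The Wannier ridge at $E=0$ is a sphere, on which every orbit other than the poles runs from the TCP to the DEP. Let $O_\psi$ be the orbit through $(e^{i\psi},0,0,0)$ in the TCP chart. For a large fixed time, the flow map $G_W$ carries this circle into the unit box at the DEP. Marking image coordinates by a tilde, define at the point $(e^{i\psi},0,0,0)$

$$
h=\tilde z\neq0,\qquad m=\frac{\partial\tilde\rho}{\partial\rho}>0,\qquad \Lambda=\frac{\partial\tilde x}{\partial x},
$$

$$
F(\psi)=\frac{\Lambda}{m^{2\mu}},\qquad g(\psi)=h\,m^{(1-i\kappa)/2}.
\tag{5}
$$

By (3), $F$ and $g$ do not depend on the time chosen. The condition $F(\psi)\ne0$ says that the unstable manifold of the TCP and the stable manifold of the DEP cross transversally along $O_\psi$ within $E=0$.

**Lemma 2.** *The functions $F$ and $g$ are real analytic and $2\pi$-periodic, $g$ has winding number one, and $F$ has finitely many zeros per period.*

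*Proof.* On the ridge sphere each coordinate $z$ is determined by its exponential asymptotics at the fixed point. It therefore coincides with Poincaré's analytic linearising coordinate, and $O_\psi$ and $h$ are analytic in $\psi$. The numbers $m$ and $\Lambda$ are connection coefficients between exponentially normalised solutions of linear equations along $O_\psi$. The coefficients of these equations are analytic in $\psi$ and converge exponentially as $\tau\to\pm\infty$. The usual Volterra series then converge uniformly, so $m$ and $\Lambda$ are analytic.

The circle of ridge orbits never meets $\theta=\pi$, $p_\theta=0$. Its winding number in the $(\theta,p_\theta)$ plane is therefore conserved, which gives the statement about $g$. It remains to find one orbit with $F\ne0$.

*The variational equation.* On the ridge write $r_1=r_2=r$, $\chi=\theta/2$, $s=\sin\chi$, $c=\cos\chi$, $u=\ell/\sqrt r$ and $v=\sqrt r\,\dot r$. Let a prime denote $r^{3/2}d/dt$. Equation (2) gives

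$$
\chi'=u,\quad u'=\frac{c}{4s^2}-\frac{uv}2,\quad v'=\frac{u^2}2,\quad r'=vr,\quad u^2+v^2=2Z-\frac1{2s}.
\tag{6}
$$

For the antisymmetric perturbation $r_{1,2}=r(1\pm\delta)$, expansion of (2) gives

$$
\frac{d^2(r\delta)}{dt^2}=\Big(\frac{2Z}{r^3}-\frac{3\ell^2}{r^4}+\frac{c^2}{4r^3s^3}\Big)r\delta .
\tag{7}
$$

In terms of (6) this reads

$$
\mathcal L\delta:=\delta''+\frac v2\delta'+\Big(4u^2-3Z+\frac{2s^2-1}{4s^3}\Big)\delta=0 .
$$

If $F=0$, this equation has a non-zero solution that decays exponentially at both ends of the orbit. We exclude this using the identity

$$
\big[r^{1/2}(f_1f_2'-f_2f_1')\big]'=r^{1/2}(f_1\mathcal Lf_2-f_2\mathcal Lf_1).
\tag{8}
$$

*The orbit.* Take the orbit that has $\chi=\pi/2$, $v=0$ and $u=P$ at time zero, where $P^2=2Z-\frac12\ge\frac32$. The equation $\mathcal L\delta=0$ along it is invariant under time reversal. Until $u$ first vanishes, $dv/d\chi=u/2\le\frac12\sqrt{P^2-v^2}$. Hence $v^2\le P^2(1-s)/2$, and

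$$
u^2\ge\frac{P^2}2(1+s)-\frac{1-s}{2s}.
\tag{9}
$$

The right side is positive for $s\ge2/5$, so the orbit reaches $s=2/5$ with $u>0$. For $s\ge1/2$ the right side is at least $5P^2/12$. Thus, by the time $\chi=5\pi/6$,

$$
v\ge\frac\pi6\sqrt{\frac5{12}}\;P>\frac P3 .
$$

From then on $|u|\le2\sqrt2\,v$, and so $s|cu|\le(2s^2+c^2)v=(1+s^2)v$. Before that time, $cu\le0\le v$. Therefore $(1+s^2)v-scu\ge0$ at all positive times.

*A decaying solution has no zero.* For $f_1=r^{-3/2}v$, Eq. (6) gives

$$
\mathcal Lf_1=-r^{-3/2}\,\frac{(1+s^2)v-scu}{4s^3}.
$$

This is non-positive at positive times and negative at large times. Suppose a decaying solution $\delta$ has a zero at a time $\ge0$. Take the last such zero, with $\delta>0$ afterwards. By (8), $r^{1/2}(f_1\delta'-\delta f_1')$ is non-negative at that zero and then increases, eventually strictly. But it tends to zero, a contradiction. Time reversal excludes zeros at negative times, so we may assume $\delta>0$ everywhere.

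*Every solution has a zero.* On the arc $s\ge2/5$ around time zero, take $f=(s-\frac25)(1+s)$. Since $s''+vs'/2=-su^2+c^2/(4s^2)$,

$$
\mathcal Lf=\frac{2+9s}5\,u^2+(1+s)\Big[\frac{3s^2-2s+2}{20s^3}-3Z\Big(s-\frac25\Big)\Big].
$$

Insert (9), which holds on the whole arc by symmetry. The coefficient of $Z$ in the resulting lower bound is $(1+s)(8-6s)/5>0$, so we may put $Z=1$. This gives

$$
\mathcal Lf\ge\frac{1-s}{20}\Big[(1+s)\Big(33+\frac3s+\frac2{s^3}\Big)-18-\frac4s\Big]\ge0 .
$$

If $\delta>0$, then $r^{1/2}(\delta f'-f\delta')$ is non-decreasing on the arc, by (8). However, it is positive at the start of the arc and negative at the end. This contradiction shows that $F\ne0$ on the chosen orbit. ∎

We now pass to $E<0$. The orbits leaving the DEP are collinear and have $z=y=0$. We call them $\Gamma_b$, where $b=x/\rho^{2\mu}$ is conserved by (3). The orbit $\Gamma_0$ is the symmetric stretch, or Wannier orbit, which ends at the TCP.

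We call $b$ a *regular return* if $\Gamma_b$ ends at the TCP and the family $\Gamma_b$ crosses the stable manifold $z=x=0$ of the TCP transversally there, within the $eZe$ space. These returns mark dips in the signal. An orbit is *captured* after a passage of the DEP if $p_R$ later becomes negative.

**Lemma 3.** *The value $b=0$ is a regular return. There are $0<\beta_-<\beta_+$ such that $\Gamma_b$ is captured for $|b|\le\beta_-$ and is not captured for $|b|\ge\beta_+$. For each such $b$, the same holds for all sufficiently close orbits in the full space $E<0$.*

*Proof.* On $\Gamma_0$, Eq. (7) reads $d^2(r\delta)/dt^2=2Z\,r\delta/r^3$, so $(r\delta)^2$ is convex in $t$. The variation $\partial_b\Gamma_b$ has $r\delta\propto R^{1+\mu}$ at ejection. If it were tangent to the stable manifold of the TCP, it would behave in the same way at collision. A non-negative convex function with limit zero at both ends vanishes, so the crossing is transversal. Capture of all orbits near $\Gamma_0$ follows by continuity.

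For escape we use a criterion valid in the full space $E\le0$. Suppose that $\dot r_1>0$ and $r_1\dot r_1^2>4Z$, so that $e=\dot r_1^2/2-Z/r_1>Z/r_1$. Equation (2) gives $\dot r_2^2/2-Z/r_2\le-e$. Hence $r_2<r_1$ and $r_2\dot r_2^2\le2Z$. The repulsion then pushes electron 1 outwards, so $r_1$ and $e$ increase and the criterion persists. Also $r_1\dot r_1>|r_2\dot r_2|$, so $p_R>0$ for ever.

For large $|b|$, the orbit $\Gamma_b$ passes close to $(0,\pm1,0,0)$ in the DEP chart. By Lemma 1, the orbits through these two points meet the criterion, for one of the electrons, in finite time. They have $p_R>0$ on the way. Both conditions are open. ∎

We set up the scattering problem as in Refs. [1,2], with a finite starting distance. In units where $E_1=1$ and $E=-\eta$, electron 1 starts at $r_1=r_0$ with $\dot r_1=-\sqrt2$, $\theta=\pi-\varepsilon$ and $\ell=0$. Energy conservation confines $(r_2,p_2)$ to the radial orbit of electron 2 with electron 1 held fixed. We parametrise this orbit by its phase $\varphi$.

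By Lemma 1 and time reversal, one zero-energy collinear orbit runs into the TCP, and another into the DEP, with electron 1 incoming from infinity. Far out, $r_1\dot r_1^2$ takes every large value on each of them. So for large $r_0$ the family at $\varepsilon=\eta=0$ meets both orbits. We fix such an $r_0$, avoiding the discrete set of values at which a meeting point is a binary collision.

Both meetings are transversal in the two-dimensional collinear space $\varrho=0$. Indeed, the scale invariant $r_1\dot r_1^2$ is constant along the family. Along the orbits its derivative is $\dot r_1(\dot r_1^2+2r_1\ddot r_1)$, which is non-zero because $|\ddot r_1|\le Z/r_1^2$.

We can now state the scaling laws. Put $\Psi(w)=\arg w-\kappa\ln|w|$ for $w\in\mathbb C\setminus\{0\}$. There are two ways into the hierarchy.

- **(P) The primary CSI**, in the limit $\eta\to0$ with $0<\varepsilon\le\varepsilon_0$:
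$$
\Delta_0=C\eta^\mu,\qquad \zeta_0=a\,\varepsilon\,\eta^{(1-i\kappa)/4}.
$$
- **(C) The centre peak of the primary dip**, in the limit $\varepsilon\to0$ with $0<\eta\le\eta_0$:
$$
\psi_0=\Psi(a\varepsilon),\qquad \Delta_0=\frac{C\,\varepsilon^\gamma\eta^\mu}{F(\psi_0)},\qquad \zeta_0=g(\psi_0)\,(a'\varepsilon\eta^{1/4})^{1-i\kappa}.
$$

Here $\varepsilon_0$ and $\eta_0$ are small and fixed. The non-zero coefficients $C\in\mathbb R$, $a\in\mathbb C$ and $a'>0$ are determined in the proof. They are continuous functions of $\varepsilon\in[0,\varepsilon_0]$ in case (P), and of $\eta\in[0,\eta_0]$ in case (C).

**Theorem.** *Let $1\le Z<9/4$. Fix $K>\beta_+$, $F_0>0$ and regular returns $b_1,\dots,b_n$; for example, all $b_k$ may be zero. To each $b_k$ belong a real constant $C_k\ne0$ and a real-linear map $A_k$ of $\mathbb C$ with positive determinant. Starting from (P) or (C), define*

$$
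\begin{aligned}
\psi_k&=\Psi(A_k\zeta_{k-1}),\\
\zeta_k&=g(\psi_k)\,|A_k\zeta_{k-1}|^{1-i\kappa},\\
\Delta_k&=C_k\,\Delta_{k-1}\,|A_k\zeta_{k-1}|^{\gamma}/F(\psi_k).
\end{aligned}
\tag{10}
$$

*Take the limit stated in (P) or (C), through parameters for which $|F|\ge F_0$ at every $\psi_k$ that occurs. Then there are phases $\varphi_0,\dots,\varphi_n$ such that (i) and (ii) hold uniformly.*

*(i) For $|b|\le K$, the orbit with $\varphi=\varphi_k+\Delta_kb$ follows $\Gamma_{b_1},\dots,\Gamma_{b_k}$ in turn, crossing from the TCP to the DEP along the ridge after each. On its subsequent departure from the DEP it converges to $\Gamma_b$, in $C^1$ with respect to $b$.*

*(ii) Let $I_k$ be the set of these phases that are captured after that departure. Then $I_k\subset I_{k-1}$ for $k\ge1$, and*

$$
\{|\varphi-\varphi_k|\le\beta_-|\Delta_k|\}\subset I_k\subset\{|\varphi-\varphi_k|\le\beta_+|\Delta_k|\}.
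$$

*In particular, the width of $I_n$ lies between two constant multiples of the corresponding expression in (1).*

*(iii) In case (P) with $\varepsilon$ fixed, each $F(\psi_k)$ is an analytic periodic function of $\ln\eta$. In case (C) with $\eta$ fixed, it is an analytic periodic function of $\ln\varepsilon$. It has finitely many zeros per period. Thus, for small $F_0$, the hypothesis excludes only an arbitrarily small fraction of each period.*

*Proof.* It suffices to treat an arbitrary sequence of admissible parameters tending to the limit. All symbols $o$ and $O$ refer to this sequence.

We follow curves $p(\varphi)$ obtained by applying flow maps to the family. Call such a curve a *crossing* with data $(\varphi_*,\lambda,z_*,\rho_*)$ if $p(\varphi_*)$ lies in the unit box of a chart, $x(\varphi_*)=0$, and

$$
\frac{dx}{d\varphi}=\frac{1+o(1)}\lambda,\quad \Big|\frac{dp}{d\varphi}\Big|=O\Big(\frac1{|\lambda|}\Big),\quad z=z_*(1+o(1)),\quad\rho=\rho_*(1+o(1))
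\tag{11}
$$

uniformly on any intervals $|\varphi-\varphi_*|=o(|\lambda|)$. We repeatedly use one fact: a $C^1$ function that is odd in some variables equals its derivative in those variables applied to them, up to an error of smaller order.

*Entry.* A fixed flow map takes the family into the DEP chart in case (P), and into the TCP chart in case (C). The image is $C^1$ in $(\varphi,\varepsilon,\sqrt\eta)$. By the transversality shown above, it meets $x=0$ with $\lambda$ bounded away from zero and infinity.

The coordinate $z$ is odd in $\varepsilon$, and $\rho$ is odd in $\sqrt\eta$. The corresponding derivatives are non-zero, since the flow map is a local diffeomorphism commuting with the reflections. We therefore have a crossing with

$$
z_*=a_0\varepsilon,\qquad \rho_*=m_0\sqrt\eta,
\tag{12}
$$

where $a_0\ne0$, $m_0>0$ and $\lambda$ are continuous in the parameters.

*Passage of the DEP.* Consider a crossing at the DEP with $\rho_*\to0$. Put

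$$
\Delta=\lambda\rho_*^{2\mu},\qquad\zeta=z_*\rho_*^{(1-i\kappa)/2},
\tag{13}
$$

and write $\varphi=\varphi_*+\Delta b$ with $|b|\le K$. Fix $0<\bar\rho<1$ with $K\bar\rho^{2\mu}<1$, and apply (3) for the time $2\ln(\bar\rho/\rho_*)$.

By (11), $x$ converges to $\bar\rho^{2\mu}b$ in $C^1$. Moreover $y\to0$, $\rho\to\bar\rho$, and the bending amplitude (4) is $\zeta(1+o(1))$, which tends to zero. The $b$-derivatives of $z$, $y$ and $\rho$ are $O(\rho_*^{2\mu-1})$ and also tend to zero. The curve therefore converges in $C^1$ to $b\mapsto(0,\bar\rho^{2\mu}b,0,\bar\rho)\in\Gamma_b$.

*Return.* A fixed flow map takes the point of $\Gamma_{b_k}$ on this limit curve to a point $(0,0,y_k,\rho_k)$ in the TCP chart, with $\rho_k>0$. Regularity means that the $b$-derivative $t_k$ of the image coordinate $x$ is non-zero. By $C^1$ convergence we obtain a crossing at the TCP, centred at $b=b_k+o(1)$, with $\lambda=\Delta/t_k$ and $\rho_*=\rho_k$.

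The map is odd in $z$, so the new bending amplitude is $A_k\zeta\,(1+o(1))$ for a fixed real-linear map $A_k$. The linearised flow along a collinear orbit preserves $d\ell\wedge d\theta$, so $\det A_k>0$.

*Passage of the TCP and the ridge.* Consider a crossing at the TCP with $z_*\to0$. With $\nu=4\mu+2$, put

$$
\varphi=\varphi_*+\lambda|z_*|^{\nu}\xi,\qquad|\xi|\le1,
\tag{14}
$$

and apply (3) for the time $4\ln(1/|z_*|)$. Then $x\to\xi$ in $C^1$ and $y\to0$. Also

$$
z=e^{i\psi}+o(1),\qquad\psi=\Psi(z_*),\qquad\rho=\rho_*|z_*|^2(1+o(1)).
$$

The $\xi$-derivatives of $z$, $y$ and $\rho$ are $O(|z_*|^{\nu-1})$. So the curve is $C^1$-close to the segment $(e^{i\psi},\xi,0,0)$.

Now apply $G_W$. On this segment $\tilde x$ vanishes at $\xi=0$ by symmetry, with derivative $\Lambda(\psi)$. If $|F(\psi)|$ is bounded below, our curve therefore has a simple zero of $\tilde x$ at some $\xi=o(1)$. Since $\tilde\rho$ is odd in $\rho$, it is a crossing at the DEP with

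$$
\tilde\lambda=\frac{\lambda|z_*|^\nu}{\Lambda(\psi)},\qquad \tilde z_*=h(\psi),\qquad\tilde\rho_*=m(\psi)\,\rho_*|z_*|^2\to0 .
\tag{15}
$$

Let $\zeta_{\rm in}=z_*\rho_*^{(1+i\kappa)/2}$, so that $\Psi(\zeta_{\rm in})=\Psi(z_*)=\psi$. Inserting (15) into (13) gives

$$
\Delta=\frac{\lambda\,\rho_*^{2\mu}|z_*|^{\gamma}}{F(\psi)}=\frac{\lambda\,\rho_*^{-2\mu-1}|\zeta_{\rm in}|^{\gamma}}{F(\psi)},\qquad \zeta=g(\psi)\,|\zeta_{\rm in}|^{1-i\kappa}.
\tag{16}
$$

*Induction.* Equations (12) and (13) give the data (P), and (12) and (16) give the data (C). A return followed by (16) gives the recursion (10), with $C_k=\rho_k^{-2\mu-1}/t_k$. A relative error $o(1)$ in $\zeta$ changes $\Psi$ by $o(1)$. Since $F$ and $g$ are uniformly continuous and $|F|\ge F_0$, the errors remain $o(1)$ over the $n$ steps. This proves (i).

The bounds in (ii) follow from Lemma 3 and compactness in $b$. The sets are nested because $\Gamma_{b_k}$ is captured, so that $|b_k|<\beta_+$, and because $\Delta_k=o(\Delta_{k-1})$. Each $|\zeta_k|$ is comparable to $\varepsilon\eta^{1/4}$, so (10) yields (1).

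For (iii), put $\omega=\frac\kappa4\ln(1/\eta)$ in case (P) and $\omega=\kappa\ln(1/\varepsilon)$ in case (C). Increasing $\omega$ by $2\pi$ multiplies each $\zeta_k$ by $e^{-2\pi/\kappa}$. So $\psi_k$ is analytic in $\omega$ and periodic modulo $2\pi$; let $d_k$ be its degree.

Since $g$ has winding number one, $\arg\zeta_k$ has degree $d_k+1$. The map $A_{k+1}$ preserves this degree, and $\Psi$ adds one. Hence $d_{k+1}=d_k+2$. The starting values are $d_1=2$ in case (P) and $d_0=1$ in case (C). Every $\psi_k$ thus covers the whole circle. By Lemma 2, the analytic function $F(\psi_k)$ is not identically zero. ∎

The two factors in the exponent $\gamma=\nu+4\mu$ have separate origins. The exponent $\nu$ of Ref. [1] measures the window (14), from which orbits reach the ridge at all. These orbits also shrink by a factor $\varepsilon^4$ in hyperradius, as (15) shows. They then need longer to pass the DEP, and this narrows the captured set by a further factor $\varepsilon^{4\mu}$. For helium, $\nu=6.2236$ and $\gamma=10.447$. A numerical width measured across the flanks of the peak can therefore scale differently from the chaotic interval inside it.

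At fixed angle, the energy exponents are $\mu+n\gamma/4=(2n+1)\mu+n/2$. For helium these are $1.056,\ 3.668,\ 6.279,\dots$ Only the first is Wannier's, because the higher the incoming energy, the closer the captured orbit comes to being collinear. The step $2\mu+\frac12$ is twice the exponent obtained semiclassically for photo-ionisation fluctuations in Ref. [7].

The self-similarity observed in Ref. [1] is thus exact in the limit: every generation reproduces the single family $\Gamma_b$, and any finite sequence of regular returns is realised by non-collinear orbits. We have not shown that $F$ is free of zeros or that it is non-constant. Nor have we treated the outer peaks of a dip or the range $Z\ge9/4$. Whether the coding persists to infinite depth at fixed parameters remains open. By (10), this depends on whether the bending amplitude can stay small while the phases avoid any zeros of $F$.
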